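# Belief Propagation with Ordered Statistics Decoding Has No Threshold on the Toric Code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belief propagation followed by ordered statistics decoding (BP+OSD) is the standard benchmark decoder for quantum LDPC codes. Simulations of small toric codes suggest that it has a threshold above 9%, while simulations of larger ones have cast doubt on this. We prove that there is no threshold. On the toric code of side $L$, at every error rate $0<p<1/2$, min-sum followed by OSD-0 succeeds with probability $1/4\pm e^{-\Omega(L)}$. That is, it does asymptotically no better than a guess of the logical class. This holds for any number of iterations and any nondecreasing sequence of scaling factors. We prove corresponding results for sum-product with clipped messages or boundedly many iterations, and for toric codes with point defects in every dimension. For small $p$, exhaustive OSD does not help, even if its order is a small constant fraction of the code length. For boundedly many iterations, we also rule out a threshold on the honeycomb color code and on bivariate bicycle codes with fixed polynomials. The main tool is a bound on BP messages that holds for every syndrome and at every iteration.

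## I. Introduction

On a quantum LDPC code, belief propagation (BP) often fails to return any error with the observed syndrome. Panteleev and Kalachev [1] repaired this by passing the soft output of BP to ordered statistics decoding (OSD) [2]. The combination has since become the usual benchmark for such codes [3], [4]. In this paper, we ask whether it has a *threshold*. That is, we ask whether its failure probability tends to zero with the code size at all sufficiently small error rates.

The numerical evidence points both ways. For the toric code, Roffe et al. [3] report a threshold of $9.2\%$ with order-zero OSD, and of $9.9\%$ with their combination sweep. Thresholds are also reported in [5], [6]. On the other hand, Higgott and Breuckmann [7] observed that BP+OSD degrades on large two-dimensional toric and color codes. They asked for a polynomial-time variant of OSD that does have a threshold on the toric code, as minimum-weight matching does [8].

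The closest rigorous result that we know is due to du Crest, Mhalla and Savin [9]. It concerns unscaled min-sum without OSD. They show that if all violated checks of the toric code are at distance at least 5 from each other, then the qubits next to one of them never learn of the others. Low-weight errors that defeat BP+OSD are studied in [10], and OSD is studied in terms of the logical space in [11]. We know of no proof that settles the threshold question. Such a proof must deal with two difficulties. At a fixed error rate, the syndrome contains clusters of every finite shape. Moreover, OSD is a global operation, so a local failure of BP need not cause a logical error.

We consider the two standard check rules. Both have the form

$$
f_t(x_1,\dots,x_a)=\prod_i \operatorname{sign}(x_i)\cdot h_t(|x_1|,\dots,|x_a|), \tag{1}
$$

where $t$ is the iteration. For *min-sum*, $h_t(x)=\alpha_t\min_i x_i$, with a scaling factor $0<\alpha_t\le1$. For *sum-product*, $h_t(x)=2\tanh^{-1}\prod_i\tanh(x_i/2)$.

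Our main result follows. In it, $P_{\mathrm s}$ is the success probability, $n$ is the number of qubits, and OSD-$w$ is the exhaustive search of order $w$ used in [1], [7]. The decoders and codes are defined in Section II.

**Theorem 1.** *Fix $D\ge2$, an error rate $0<p<1/2$, and one of the following versions of BP:*

*(i) min-sum with $0<\alpha_0\le\alpha_1\le\dots\le1$ and any number $T\ge1$ of iterations, which may depend on $L$;*

*(ii) sum-product with a fixed clipping level and any number $T\ge 1$ of iterations, provided that $p<1/(2D)$;*

*(iii) sum-product without clipping and with a fixed number $T\ge1$ of iterations.*

*Then there is a $c>0$ such that, for all large $L$, BP+OSD-0 on the $D$-dimensional toric code of side $L$ satisfies*

$$
|P_{\mathrm s}-2^{-D}|\le e^{-cL}.
$$

*Moreover, there is a $p_0>0$ such that for $p<p_0$ the same bound holds for OSD-$w$, for every $w\le cn$.*

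The next theorem covers codes for which BP+OSD is used in practice, although only for a bounded number of iterations.

**Theorem 2.** *Fix a family of bivariate bicycle codes as in Section II, a number $T\ge1$ of iterations, and either check rule without clipping. There is a $p_0>0$ with the following property. For every $0<p<p_0$ there is a $c>0$ such that, for all large $L$ and all $0\le w\le cn$, BP+OSD-$w$ satisfies*

$$
|P_{\mathrm s}-2^{-k}|\le e^{-cL},
$$

*where $k\ge1$ is the number of logical qubits.*

Both proofs construct a finite syndrome pattern, which we call a cage. The syndrome bit at the center of a cage has no effect on the set of errors that OSD is prepared to correct. Cages occur with positive density. A short error string between two cage centers therefore goes unnoticed, and linearly many such strings each flip the logical outcome.

We stress what is not proved. We treat the parallel schedule and periodic boundaries. We do not treat the combination sweep of [3], unclipped sum-product with unboundedly many iterations, or codes without string-like logical operators. Also, our constants are very small, so the theorems do not contradict the good performance of BP+OSD at practical sizes.

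## II. Notation

We decode one type of error on a CSS code. Let $H$ be the binary parity-check matrix, and let $S\subseteq\ker H$ be the space of stabilizers. A *logical operator* is an element of $\ker H\setminus S$, and $k=\dim(\ker H/S)$. We identify a set of qubits with its indicator vector.

The error $e$ has i.i.d. Bernoulli($p$) entries, and $s=He$. A check $u$ with $s_u=1$ is a *defect*. The decoder succeeds if its output $\hat e$ satisfies $e+\hat e\in S$. The constants $c,C>0$ do not depend on $L$, and may change from line to line.

**BP.** Let $\lambda=\ln\frac{1-p}{p}$. For a qubit $j$ and an adjacent check $u$, set $\mu_0(j\to u)=\lambda$ and

$$
\begin{aligned}
\nu_{t+1}(u\to j)&=(-1)^{s_u}f_t\big((\mu_t(j'\to u))_{j'\ne j}\big),\\
\ell_{t+1}(j)&=\lambda+\textstyle\sum_{u}\nu_{t+1}(u\to j),\\
\mu_{t+1}(j\to u)&=\ell_{t+1}(j)-\nu_{t+1}(u\to j).
\end{aligned}\tag{2}
$$

With clipping level $\kappa\ge1$, each $\mu_{t+1}$ is then projected onto $[-\kappa\lambda,\kappa\lambda]$. The hard decision at time $t$ is $\{j:\ell_t(j)\le0\}$. If its syndrome is $s$ for some $t\le T$, then BP stops and returns it.

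Denote by $\bar\mu_t,\bar\nu_t>0$ the messages obtained for $s=0$. By induction, $|\mu_t|\le\bar\mu_t$ and $|\nu_t|\le\bar\nu_t$ for every $s$.

**OSD.** If BP does not stop, the qubits are sorted by increasing *key*. The key may be either $\ell_T(j)$ or $|\ell_T(j)|$, and ties are broken by an arbitrary fixed order. Let $B$ consist of the qubits whose columns in $H$ are independent of all earlier columns. Let the *baseline* $b$ be either $0$ or the last hard decision. Our results hold for all these conventions.

OSD-0 returns the unique solution of $H\hat e=s$ that agrees with $b$ outside $B$. OSD-$w$ also tries all values on the first $w$ qubits outside $B$, and returns one of the $2^w$ solutions. The selection rule will not matter. We regard $\ell_T$, $B$ and $b$ as defined for every binary vector $s$, by running (2) for all $T$ iterations.

**Codes.** In the $D$-dimensional *toric code*, the checks are the vertices of $(\mathbb Z/L)^D$, the qubits are the edges, and $S$ is spanned by the plaquettes.

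For *bivariate bicycle codes* [4], let $\mathcal P=\mathbb F_2[x^{\pm1},y^{\pm1}]$. Fix coprime $F_1,F_2\in\mathcal P$, each with $d\ge2$ terms, such that $1\notin(F_1,F_2)$. The ring $\mathcal P/(F_1,F_2)$ is finite. Hence, there is a $q$ with $1+x^q,\,1+y^q\in(F_1,F_2)$. For $L$ a multiple of $q$, errors are pairs of polynomials modulo $(1+x^L,1+y^L)$, and

$$
H(a_1,a_2)=F_1a_1+F_2a_2,\qquad S=\{(F_2a,F_1a)\}.
$$

Here the checks are indexed by $(\mathbb Z/L)^2$, and we set $D=2$. Examples are the honeycomb color code, $(1+x+xy,\,1+y+xy)$, and the pair $(x^3+y+y^2,\,y^3+x+x^2)$ of [4].

Denote by $Q_R(z)$ the box of $\ell^\infty$-radius $R$ around $z$. We need the following standard facts (compare [12]), where $q=1$ for the toric code.

**Lemma 1 (Strings).** *For both families and all large $L$, we have $k\ge1$ and the following.*

*(a) Every element of $\ker H$ of diameter at most $L/3$ lies in $S$.*

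*(b) Every assignment of bits to the checks in a box of side at most $L/2$ is produced there by some error.*

*(c) For each direction $i$, there is an error $\delta_i$ of bounded diameter whose only defects are the origin and its translate by $q$ in direction $i$.*

*(d) Let $\Gamma_i$ be the sum of the $L/q$ translates of $\delta_i$ by multiples of $q$ in direction $i$. The translates of $\Gamma_1,\dots,\Gamma_D$ span $\ker H$ modulo $S$.*

*For the toric code, $k=D$.*

The *string* of a walk on the grid of step $q$ is the sum of the translates of the $\delta_i$ along its steps. The lemmas are proved in the appendix.

## III. Subspace Representation

The success of OSD-0 depends on the order of the qubits only through the subspace

$$
V=V(s)\triangleq S+\operatorname{span}(B).
$$

To describe it, scan the qubits in sorted order. Call a qubit $j$ *rejected* if some logical operator is supported on $j$ and the previously accepted qubits. Otherwise, call it *accepted*.

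**Lemma 2 (OSD subspace).**

*(a) We have $V\cap\ker H=S$ and $V+\ker H=\mathbb F_2^n$. OSD-0 succeeds if and only if $e+b\in V$.*

*(b) A qubit lies in $V$ if and only if it is accepted, and $V$ is spanned by $S$ and the accepted qubits.*

*(c) Moving any set of accepted qubits to the front of the order does not change $V$.*

*(d) If the first $w$ qubits outside $B$ are accepted, then OSD-$w$ succeeds if and only if OSD-0 does.*

## IV. Caged Checks

A *pattern* of radius $\rho$ is an assignment of bits to the checks in $Q_\rho(0)\setminus\{0\}$. A check $z$ is *caged* in $s$ if $s$ agrees with the translated pattern on $Q_\rho(z)\setminus\{z\}$. To *toggle* $z$ is to flip $s_z$.

**Definition 1 (Cage).** Let $\mathcal G$ be a set of binary vectors indexed by the checks. A pattern is a *cage on $\mathcal G$* if the following holds whenever $s\in\mathcal G$, the check $z$ is caged in $s$, and $s'$ is obtained by toggling $z$:

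1. We have $s'\in\mathcal G$.
2. BP does not stop on $s$.
3. We have $V(s')=V(s)$ and $b(s')+b(s)\in V(s)$.

The next proposition reduces both theorems to the construction of a cage.

**Proposition 1.** *Suppose that the decoder has a cage on $\mathcal G$ of radius $\rho$. Then, for all large $L$, BP+OSD-0 satisfies*

$$
|P_{\mathrm s}-2^{-k}|\le2\Pr(s\notin\mathcal G)+e^{-cL},
$$

*where $c$ and the lower bound on $L$ depend only on $\rho$, $p$ and the code family.*

*Proof.* Let $\psi$ be a linear functional on $\ker H/S$. By Lemma 2(a), it extends uniquely to a functional $\varphi$ on $\mathbb F_2^n$ that vanishes on $V(s)$. Put $Y_\psi=(-1)^{\varphi(e+b)}$. The indicator of $e+b\in V$ equals $2^{-k}\sum_\psi Y_\psi$, and $Y_0=1$. Thus, it suffices to show that a caged check exists except with probability $e^{-cL}$, and that

$$
|\mathbb E\,Y_\psi|\le\Pr(s\notin\mathcal G)+e^{-cL}\qquad\text{for every }\psi\ne0. \tag{3}
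$$

Fix $\psi\neq0$. By Lemma 1(d), we may relabel the coordinates so that $\psi(\Gamma_1)=1$. We work in the plane of the first two coordinates.

*Tiles.* Choose a multiple $K$ of $q$ so large that boxes of radius $\rho$ with centers at distance at least $K$ touch disjoint sets of qubits. A *site* is a point of the plane with both coordinates in $\{0,K,\dots,(\lfloor L/K\rfloor-1)K\}$. Sites are caged independently. By Lemma 1(b), each is caged with probability at least a constant $\eta>0$.

Choose $J$ with $(1-\eta)^{J^2}\le2^{-40}$, and let $N=\lfloor L/(JK)\rfloor$. Cut the plane at the coordinates $0,JK,\dots,(N-1)JK$. This gives $N\times N$ tiles of bounded size, each containing at least $J^2$ sites. A tile is *bad* if it has no caged site. A side shared by two tiles is *good* if neither tile is bad.

The sides form a grid, which has at most $N^24^l$ simple cycles of length $l$. If at least half of the sides of such a cycle are not good, then at least $l/8$ of the at most $2l$ adjacent tiles are bad. This has probability at most $4^l2^{-5l}$. Hence, except with probability $\sum_{l\ge N}N^22^{-l}\le e^{-cL}$,

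$$
\text{every simple cycle of length at least }N\text{ has at least }N/2\text{ good sides.} \tag{4}
$$

In particular, a caged check then exists.

*Strings that flip the outcome.* Represent each tile by its first caged site, or by its first site if it is bad. For each side, fix a shortest walk on the grid of step $q$ that joins the two adjacent representatives within their tiles. Give the side the value of $\varphi$ on the string of this walk.

The four walks around a corner form a closed walk of bounded diameter. By Lemma 1(a), its string lies in $S$. Thus, every corner meets an even number of sides of value 1.

The $N$ walks along a row of tiles form a closed walk that winds once in the first direction. It differs from the straight loop by a sum of grid squares. Its string therefore lies in $\Gamma_1+S$, and so an odd number of the $N$ sides that it crosses have value 1.

Decompose the sides of value 1 into simple cycles. One of these cycles uses an odd number of the $N$ sides just mentioned. It winds around the torus, and so has length at least $N$. Under (4), there are thus at least $N/2$ good sides of value 1. Each string meets boundedly many others. We may therefore select at least $N/C$ of these strings with disjoint supports, each of weight at most a constant $W$.

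*Conditioning.* Condition on the set of caged sites and on the syndrome at all other checks. This determines whether (4) holds. By Definition 1, applied to one caged site at a time, it also determines whether $s\in\mathcal G$. If $s\in\mathcal G$, it further determines $V$, $\varphi$, $\varphi(b)$ and the selected strings.

Assume that (4) holds and that $s\in\mathcal G$. Adding a selected string to $e$ toggles two caged sites. The box around a site contains no other site, so the conditioning is preserved. Now condition also on the coset of $e$ modulo the span of the selected strings.

Since the supports are disjoint, what remains is one independent binary choice per string. The two options have probability ratio between $\gamma$ and $1/\gamma$, where $\gamma=(p/(1-p))^W$. Each choice flips $Y_\psi$. Hence, the conditional mean of $Y_\psi$ has absolute value at most $(1-\gamma)^{N/C}$. This proves (3). ∎

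The following lemma will let us pass to higher orders. Given a level $\Lambda$, call a qubit *low* if its key is less than $\Lambda$.

**Lemma 3 (Low qubits).** *Suppose that, for every $s$, each low qubit is within distance $r$ of a defect. There is a $p_0>0$, depending only on $r$ and the code family, such that the following holds for $p<p_0$.*

*(a) Except with probability $e^{-cL}$, the low qubits support no logical operator.*

*(b) Fix a pattern of radius $\rho$. Suppose that, for each caged check $z$, some nonzero element of $\ker H$ is supported on low qubits in $Q_\rho(z)$. Then, except with probability $e^{-cL}$, OSD-$w$ with $w\le cn$ succeeds if and only if OSD-0 does.*

## V. Toric Case

In this section we prove Theorem 1. For an edge $j=uv$, write $\mu_t(u\to v)$ for $\mu_t(j\to v)$, and call $u$ the *tail* of this message. It is computed at $u$ from the messages $\mu_{t-1}(u'\to u)$ with $u'\ne v$.

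Distances are graph distances, and the distance of an edge is that of its nearer endpoint. A defect is *isolated* if every other defect is at distance at least 9 from it.

The following lemma is our main tool. It places no restriction on the syndrome.

**Lemma 4 (Uniform message bounds).** *Consider either check rule without clipping. For every $s$, there are numbers $\omega_j\in[0,1]$ such that, for all $t$ and both directions of every edge $j=uv$,*

$$
\omega_j<1\ \Rightarrow\ \mu_t(u\to v)\ge-8\lambda,\qquad\qquad
\omega_j>0\ \Rightarrow\ \mu_t(u\to v)\le8\lambda .
$$

*We have $\omega_j=0$ if $j$ is at distance at least 4 from all defects. For every isolated defect, some edge with both endpoints within distance 4 of it has $0<\omega_j<1$.*

The vector $\omega$ is an optimum of the decoding linear program of [13]. The use of walks to compare message passing with such an optimum goes back to work on cycle codes [14] and on matchings [15].

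For min-sum, Lemma 4 separates the messages far from all defects from those near an isolated one. Min-sum is invariant under a change of scale, so we set $\lambda=1$ whenever it is the only rule under discussion.

**Lemma 5 (Separation).** *In case (i), there are constants $A$ and $r_1\ge15$, depending only on $D$ and $\alpha_0$, and numbers $\theta_t\ge1$ with $\theta_{t+1}\le1+\alpha_t\theta_t$, such that the following holds for every $s$.*

*(a) If the tail is at distance at least 14 from all defects, then $\mu_t\ge1$.*

*(b) If the tail is at distance at least $r_1$ from all defects, then $\mu_t\ge\theta_t$.*

*(c) If the tail is within distance $5D+10$ of an isolated defect and $t\ge A$, then $|\mu_t|<\theta_t$.*

We now define the pattern. The *shell* of $z$ is the subgraph induced by the vertices at $\ell^\infty$-distance exactly $R$ from $z$. It is connected and contains a cycle. The pattern has radius $6R$. Its defects are a set $\Sigma$ of vertices on the shell of the origin, together with a *lone defect* at $(4R,0,\dots,0)$.

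**Lemma 6 (Screening of BP).** *For each decoder in Theorem 1, there are integers $R>r$, a set $\Sigma$, and a level $\Lambda$, such that the following holds for every $s$.*

*(a) An edge at distance at least $r$ from all defects has $\ell_t>0$ for all $t\le T$, and $\ell_T\ge\Lambda$.*

*(b) If $z$ is caged, then every edge of its shell has $|\ell_T|<\Lambda$.*

*(c) If $z$ is caged, then toggling $z$ does not change $\ell_T$ on the edges that are not contained in $Q_R(z)$.*

*The number $R$ is bounded independently of $L$ and, in cases (i) and (ii), of $T$. The number $r$ stays bounded as $p\to0$.*

*Proof of Theorem 1.* We show that this pattern is a cage on the set of all vectors. Let $z$ be caged in $s$.

The box of radius $R$ around the lone defect contains no other defect. The edges leaving this box are at distance at least $R$ from all defects. By Lemma 6(a), no hard decision contains any of them. Every hard decision thus violates an even number of checks in the box, and BP does not stop.

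Next, let $I$ be the set of edges contained in $Q_R(z)$. We claim that every $j\in I$ is accepted. Suppose not, and let $Z$ be a logical operator supported on $j$ and previously accepted edges. In each of the following two cases, we find a logical operator supported on accepted edges alone. This contradicts Lemma 2(a,b).

* Suppose that $j$ is low. Then every edge of $Z$ is low. By Lemma 6(a), the edges leaving $Q_{2R}(z)$ are not low. Hence, the part of $Z$ inside $Q_{2R}(z)$ is a cycle, and it lies in $S$ by Lemma 1(a). The rest of $Z$ is the required logical operator.
* Suppose that $j$ is not low. The shell edges are low by Lemma 6(b), so they were accepted earlier, by the first case. The set $Z\cap I$ has odd degree only at shell vertices. Since the shell is connected, some set $Y$ of shell edges has the same vertices of odd degree. Then $(Z\cap I)+Y\in S$, and $(Z\setminus I)+Y$ is the required logical operator.

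The claim holds both for $s$ and for the toggled vector $s'$. By Lemma 2(c), we may move $I$ to the front of both orders. By Lemma 6(c), the two orders then agree. Thus, $V(s')=V(s)$. Also, $b(s')+b(s)$ is supported on $I$, and so lies in $V(s)$.

Proposition 1 now gives the result for OSD-0. For OSD-$w$, we apply Lemma 3(b). Its hypotheses follow from Lemma 6(a,b), since the shell contains a cycle. ∎

## VI. Bivariate Bicycle Case

For a fixed number of iterations, the low qubits have an explicit description. Let $U(s)$ be the set of qubits within distance $2T-1$ of a defect in the Tanner graph, and let $\Lambda=\lambda+d\bar\nu_T$.

**Lemma 7 (Low set).** *If $j\notin U(s)$, then $\ell_t(j)=\lambda+d\bar\nu_t$ for all $1\le t\le T$. If $j\in U(s)$, then $|\ell_T(j)|<\Lambda$.*

*Proof of Theorem 2.* Let $\mathcal G$ be the set of vectors $s$ for which $U(s)$ supports no logical operator. By Lemmas 7 and 3(a), $\Pr(s\notin\mathcal G)\le e^{-cL}$ for small $p$.

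Choose $R$ such that $Q_{R-1}(0)$ contains everything within Tanner distance $2T$ of the check $0$. We also require it to contain the support of one stabilizer generator and the checks adjacent to that support. Take the pattern of radius $6R$ whose defects are all of $Q_R(0)\setminus\{0\}$ and the lone check $(4R,0)$. We show that it is a cage on $\mathcal G$.

Let $z$ be caged in $s\in\mathcal G$. A qubit within Tanner distance $2T-1$ of $z$ is adjacent to a check other than $z$, and this check is a defect. Hence, toggling $z$ does not change $U(s)$, and $s'\in\mathcal G$.

By Lemma 7, the order begins with $U(s)$, and continues with the other qubits in the tie-breaking order. Since $s\in\mathcal G$, all of $U(s)$ is accepted. By Lemma 2(c), $V$ thus depends only on $U(s)$. The baseline is supported on $U(s)$, and so lies in $V$.

Finally, every hard decision is supported on $U(s)$. Its part near the lone defect shares no check with the rest. If BP stopped, the syndrome of this part would be a single check. Then $(F_1,F_2)$ would contain a monomial, and hence $1$. This is excluded, so BP does not stop.

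The theorem follows from Proposition 1 and Lemma 3(b), since the stabilizer generator chosen above lies in $U(s)$. ∎

## Appendix: Proofs

### A. Proofs for Sections II–IV

*Proof of Lemma 1.* For the toric code, let $\delta_i$ be an edge in direction $i$. A cycle of diameter at most $L/3$ lifts to $\mathbb Z^D$, where it is a sum of plaquettes. For (b), join each prescribed defect to the outside of the box by a path. The loops $\Gamma_i$ form a basis of the first homology of the torus.

For bivariate bicycle codes, coprimality implies that every solution of $F_1a_1+F_2a_2=0$ in $\mathcal P^2$ has the form $(F_2a,F_1a)$. An element of $\ker H$ of diameter at most $L/3$ lifts to such a solution, which gives (a). Since $\mathcal P$ has no zero divisors, the rows of $H$ indexed by a box of side at most $L/2$ are independent. This gives (b). Part (c) is the choice of $q$.

Lift $\Gamma_1,\Gamma_2$ to $\mathcal P^2$ so that their syndromes are $1+x^L$ and $1+y^L$. A lift $Z$ of any element of $\ker H$ has syndrome $(1+x^L)a+(1+y^L)a'$ for some $a,a'\in\mathcal P$. Then $Z+a\Gamma_1+a'\Gamma_2$ has syndrome zero in $\mathcal P$, which gives (d).

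Lastly, suppose that $\Gamma_1\in S$. Then $\Gamma_1=(F_2a,F_1a)+(1+x^L)Z+(1+y^L)Z'$ in $\mathcal P^2$. Applying $H$ gives

$$
(1+x^L)(1+HZ)=(1+y^L)HZ'.
$$

Hence, $1+HZ$ is a multiple of $1+y^L$, which lies in $(F_1,F_2)$. So does $HZ$, and therefore $1\in(F_1,F_2)$. This contradiction shows that $k\ge1$. ∎

*Proof of Lemma 2.* The columns indexed by $B$ form a basis of the column space of $H$. This gives the two identities in (a). The output of OSD-0 satisfies $\hat e+b\in V$ and $e+\hat e\in\ker H$. Thus, $e+\hat e\in S$ is equivalent to $e+\hat e\in V$, and hence to $e+b\in V$.

For (b), let $V_j$ be spanned by $S$ and the elements of $B$ that precede $j$. Assume inductively that $V_j$ is also spanned by $S$ and the accepted qubits that precede $j$. If $j\in B$, then $j+V_j$ does not meet $\ker H$, and $j$ is accepted. If $j\notin B$, then $j+V_j$ meets $\ker H$ in exactly one coset of $S$. If this coset is $S$, then $j\in V_j$ and $j$ is accepted. Otherwise, $j$ is rejected, and $j\notin V$ by (a).

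For (c), we show by induction along the new order that the same qubits are accepted. A qubit in $V$ is accepted again, since $V$ contains no logical operator. A qubit outside $V$ is rejected again, since every accepted qubit that preceded it still does.

For (d), each candidate differs from the output of OSD-0 by an element of $V\cap\ker H=S$. ∎

*Proof of Lemma 3.* Call two qubits neighbors if they share a check. Every logical operator has a connected component that is itself a logical operator. By Lemma 1(a), this component has diameter greater than $L/3$.

Each low qubit is within distance $r+C$ of an erroneous qubit. Thus, a logical operator on low qubits gives a sequence of at least $L/(4r')$ distinct erroneous qubits, each within distance $r'=2r+C$ of the previous one. If $Cr'^Dp<1$, the probability of this is at most $n(Cr'^Dp)^{L/(4r')-1}$. This proves (a).

For (b), place sites at a large constant spacing throughout the torus. They are caged independently, each with probability at least $\eta$. By the Chernoff bound, at least $cn$ of them are caged, except with probability $e^{-cn}$. We obtain $cn$ disjoint nonzero elements of $\ker H$ on low qubits. The last qubit of each lies outside $B$. Hence, for $w\le cn$, the first $w$ qubits outside $B$ are low. The low qubits come first in the order, so on the event in (a) they are all accepted. Now apply Lemma 2(d). ∎

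### B. Proofs for Section V

Both check rules satisfy $|f_t(x)|\le\min_i|x_i|$, and are nonnegative on nonnegative inputs. Hence,

$$
f_t(x)\ge\min\{0,\ \min_i x_i\}. \tag{5}
$$

For min-sum, we also have $f_t(x)\ge\alpha_t\min_ix_i$. The same one-sided comparison controls the check step of the min-sum polar decoder in [16].

*Proof of Lemma 4.* A *configuration* at a vertex $v$ is a binary vector $\sigma$ on its edges, with parity $s_v$. Choose at each $v$ a probability distribution $P_v$ on configurations. We require that the two endpoints of each edge $j$ give the same probability $\omega_j$ to the event $\sigma_j=1$. The uniform distributions meet this requirement. Fix a choice that minimizes $\sum_j\omega_j$.

The *mark* 1 is *possible* on $j$ if $\omega_j>0$, and the mark 0 is possible if $\omega_j<1$. A *marked walk* is a nonempty non-backtracking walk with a possible mark on each step. We require that the marks of any two consecutive steps agree with a configuration in the support of $P_v$, where $v$ is the vertex between them. The *weight* of the walk is the number of its 0 marks minus the number of its 1 marks. The reversal of a marked walk is again a marked walk.

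*Step 1: closed marked walks have nonnegative weight.* Here the conditions are imposed cyclically. At each visit to a vertex, move a small mass $\varepsilon$ from the configuration used there to the one in which the two traversed edges are flipped. Parities are preserved. A step with mark $\beta$ changes the marginal of its edge by $(-1)^\beta\varepsilon$ at both endpoints. Thus, the new choice is feasible, and $\sum_j\omega_j$ changes by $\varepsilon$ times the weight. By minimality, the weight is nonnegative.

*Step 2: every marked walk has weight at least $-8$.* Suppose that the walk ends at $v$ along $j$, with mark $\beta$. Choose $\sigma$ in the support of $P_v$ with $\sigma_j=\beta$. Choose a plaquette at $v$ that does not contain $j$. Denote its edges, in cyclic order, by $j_1,\dots,j_4$, where $j_1$ and $j_4$ meet at $v$.

Define a Markov chain on the pairs $(i,\beta')$ for which $\beta'$ is possible on $j_i$. It moves from $j_i$ to $j_{i+1}$, with indices modulo 4. The new mark is drawn from the distribution at the common vertex, conditioned on the old mark. The marginals $\omega_{j_i}$ give a stationary distribution of full support. Hence, every transition of positive probability lies on a simple cycle of states, and such a cycle has at most 8 states.

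Apply this to the transition from $(4,\sigma_{j_4})$ to $(1,\sigma_{j_1})$. We obtain a marked walk of at most 8 steps around the plaquette, which starts with $(j_1,\sigma_{j_1})$ and ends with $(j_4,\sigma_{j_4})$. Using $\sigma$ twice, we can append it to the given walk and then return along $j$ with mark $\beta$.

Making such a turn at both ends gives a closed marked walk. Its weight is at most 16 plus twice the weight of the given walk. The claim follows from Step 1.

*Step 3: the message bounds.* For a mark $\beta$ that is possible on $uv$, let $g(u\to v,\beta)$ be the least weight of a marked walk whose last step is $u\to v$ with mark $\beta$. Then $-8\le g(u\to v,\beta)\le(-1)^\beta$. We prove by induction that

$$
(-1)^\beta\mu_t(u\to v)\ge\lambda\, g(u\to v,\beta).
$$

This holds for $t=0$. For the induction step, choose $\sigma$ in the support of $P_u$ with $\sigma_{uv}=\beta$. For each neighbor $u'\ne v$ of $u$, put $x_{u'}=(-1)^{\sigma_{u'u}}\mu_t(u'\to u)$. Then

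$$
\begin{aligned}
(-1)^\beta\mu_{t+1}(u\to v)&\overset{(a)}{=}(-1)^\beta\lambda+f_t(x)\\
&\overset{(b)}{\ge}\lambda\Big((-1)^\beta+\min\big\{0,\ \min_{u'}g(u'\to u,\sigma_{u'u})\big\}\Big)\\
&\overset{(c)}{\ge}\lambda\,g(u\to v,\beta).
\end{aligned}
$$

Here (a) holds since $\sigma$ has parity $s_u$, and (b) is by (5) and the induction hypothesis. For (c), note that the step $u\to v$ is a marked walk by itself, and that it extends each of the walks counted in the minimum. Taking $\beta=0$ and $\beta=1$ gives the two bounds.

*Step 4: the location of $\omega$.* At a vertex that is not a defect, a configuration that contains one edge contains another. Suppose that $\omega_j>0$ and that $j$ is at distance at least 4 from all defects. We can then extend $j$ by four steps at each end, with all marks equal to 1. This gives weight $-9$, contradicting Step 2.

Finally, consider the ball of radius 4 around an isolated defect. The edges leaving it are at distance at least 4 from all defects, so they have $\omega_j=0$. Suppose that $\omega$ were integral on the edges inside the ball. Then $\omega$ would have parity $s_v$ at each vertex $v$ of the ball. Summing these parities gives $0=1$. ∎

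*Proof of Lemma 5.* We have $\bar\mu_0=1$ and $\bar\mu_{t+1}=1+\alpha_t\bar\mu_t$. Since $\alpha_t$ is nondecreasing, so is $\bar\mu_t$.

*Lower bounds.* Define

$$
\theta^{(0)}_t=-8,\qquad\theta^{(m+1)}_0=1,\qquad\theta^{(m+1)}_{t+1}=1+\alpha_t\theta^{(m)}_t .
$$

By induction, $\theta^{(m)}_t$ is nondecreasing in $m$. Thus, $\theta^{(m)}_{t+1}\le1+\alpha_t\theta^{(m)}_t$.

If the tail is at distance at least $5+m$ from all defects, then $\mu_t\ge\theta_t^{(m)}$. For $m=0$, this is Lemma 4. The induction step follows from $f_t(x)\ge\alpha_t\min_ix_i$.

For $t<m$, we have $\theta^{(m)}_t=\bar\mu_t$. For $t\ge m$, put $\pi_i=\alpha_{t-1}\cdots\alpha_{t-i}$, with $\pi_0=1$. Then

$$
\theta^{(m)}_t=\sum_{i=0}^{m-1}\pi_i-8\pi_m\ge(m-8)\pi_m,\qquad
\bar\mu_t-\theta^{(m)}_t=\pi_m(\bar\mu_{t-m}+8). \tag{6}
$$

The first expression is at least 1 for $m\ge9$. This proves (a).

*Upper bounds.* For any $u'\ne v$ adjacent to $u$,

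$$
|\mu_{t+1}(u\to v)|\le1+\alpha_t|\mu_t(u'\to u)|. \tag{7}
$$

Call $\bar\mu_t-|\mu_t|$ the *deficit* of a message. By (7), one step of a non-backtracking walk increases the magnitude by at most 1, and retains at least a fraction $\alpha_0$ of the deficit.

If $\nu_t\le0$, then $\mu_t=1+\nu_t$ has deficit at least $\min\{\bar\nu_t,2\}\ge\alpha_0$. At a defect, either the outgoing $\nu_t$ is nonpositive or one of its inputs is negative. Hence, for $t\ge1$, every message whose tail is a defect has deficit at least $\alpha_0^2$.

In $\mathbb Z^D$, any directed edge can be reached from any other by a non-backtracking walk. There is thus a constant $A$ such that each message in (c) can be reached by two such walks of at most $A$ steps. One starts with an edge leaving the isolated defect. The other starts with the fractional edge of Lemma 4, on which $|\mu_t|\le8$ at all times. For $t\ge A$, we get

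$$
|\mu_t|\le\min\{A',\ \bar\mu_t-\Delta\},\qquad A'\triangleq A+8,\quad\Delta\triangleq\alpha_0^{A+1}. \tag{8}
$$

*Comparison.* Let $\pi_*=\Delta/(2A'+16)$, and fix an integer $m>8+A'/\pi_*$. Set $\theta_t=\theta_t^{(m)}$ and $r_1=m+5$, so that (b) holds. To prove (c), we show that $\theta_t$ exceeds the minimum in (8).

This is clear for $t<m$. If $t\ge m$ and $\pi_m\ge\pi_*$, then $\theta_t>A'$ by (6). In the remaining case, (6) gives $\bar\mu_t-\theta_t<\pi_*(\bar\mu_t+8)$. If $\bar\mu_t\le2A'+8$, then the right side is at most $\Delta$. Otherwise, since $\pi_*\le1/2$, we have $\theta_t>(\bar\mu_t-8)/2>A'$. ∎

*Proof of Lemma 6.* Define the *depth* of a vertex $u$ as $R-\|u-z\|_\infty$. An edge not contained in $Q_R(z)$ has both endpoints at depth at most 0. Thus, (c) follows once we show that toggling $z$ changes no message whose tail has depth at most 1. Note that $\mu_t(u\to v)$ depends only on the checks within distance $t-1$ of $u$.

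*Case 1: decoders (ii) and (iii), and decoder (i) with $T\le A$.* We first find an $r\ge2$ such that

$$
\mu_t=\bar\mu_t\ \text{ for all }t\le T,\text{ if the tail is at distance at least }r-1\text{ from all defects.} \tag{9}
$$

For (iii), take $r=T+1$. For (i), take $r=A+1$.

For (ii), put $\gamma=\lambda-\ln(2D-1)$, which is positive since $p<1/(2D)$. On positive inputs, sum-product satisfies $e^{-f_t(x)}\le\sum_ie^{-x_i}$. Together with (5), this gives $f_t(x)\ge\min_ix_i-\ln(2D-1)$ for all inputs. At a vertex that is not a defect, the outgoing message is therefore at least $\min\{\kappa\lambda,\ \gamma+\min_ix_i\}$.

Let $m=\lceil2\kappa\lambda/\gamma\rceil$, and consider a tail at distance at least $m$ from all defects. All messages are at least $-\kappa\lambda$, so for $t\ge m$ we get $\mu_t=\kappa\lambda=\bar\mu_t$. For $t<m$, the message depends on no defect. Thus, (9) holds with $r=m+1$, which stays bounded as $p\to0$.

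Now take $R=2r$ and $\Lambda=\lambda+2\bar\nu_T$, and let $\Sigma$ be the whole shell. Part (a) follows from (9).

For (c), the messages with tails at depth exactly $r$ equal $\bar\mu_t$ both before and after the toggle, by (9). By induction on $t$, all messages with tails at depth at most $r$ are unchanged.

For (b), let $u$ be a shell vertex, and hence a defect. If all the inputs to $\nu_T(u\to j)$ are positive, then this message is negative. Otherwise, some input is nonpositive. Its magnitude is then at most $\bar\nu_{T-1}-\lambda$, which is less than $\bar\mu_{T-1}$. Under clipping, this uses $\bar\nu_{T-1}\le\kappa\lambda$. For both check rules, it follows that $|\nu_T(u\to j)|<\bar\nu_T$. In either event, $\nu_T(u\to j)<\bar\nu_T$. Hence, every shell edge satisfies

$$
-\Lambda<\lambda-2\bar\nu_T\le\ell_T(j)<\Lambda .
$$

*Case 2: decoder (i) with $T>A$.* Let $r=r_1+1$, and let $R\ge2r_1+A$ be a multiple of 10. Let $\Sigma$ consist of the shell vertices all of whose coordinates are multiples of 10. These defects are isolated, and every shell vertex is within distance $5(D-1)$ of one of them. Put

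$$
\Lambda=1+2\alpha_{T-1}\theta_{T-1}.
$$

Part (a) follows from Lemma 5(b), and part (b) from Lemma 5(c).

For (c), let $\mu_t$ and $\mu'_t$ be the messages before and after the toggle. We prove the following by induction on $t$:

1. If the tail has depth at most 14, then $\mu_t=\mu'_t$.
2. If the tail has depth between 15 and $r_1$, then either $\mu_t=\mu'_t$ or both are at least $\theta_t$.

For $t\le A$, all these messages are equal, since their tails are at distance at least $A$ from $z$. At depth exactly $r_1$, the second item always holds, by Lemma 5(b). Now assume both items at a time $t\ge A$, and consider the messages computed at a vertex $u$ at time $t+1$.

Suppose that $u$ has depth at most 14. Its inputs have tails at depth at most 15. A tail at depth 15 is within distance $5D+10$ of a defect on the shell. By Lemma 5(c), its message is less than $\theta_t$, so the second item forces equality. All inputs are therefore unchanged, and so are the outputs.

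Suppose that $u$ has depth between 15 and $r_1-1$. Then $u$ is not a defect, and all its inputs are positive in both runs, by Lemma 5(a). Each input is either unchanged or at least $\theta_t$ in both runs. The same is then true of their minimum. Hence, each output is either unchanged or at least $1+\alpha_t\theta_t\ge\theta_{t+1}$ in both runs. This completes the induction. ∎

### C. Proofs for Section VI

*Proof of Lemma 7.* A message whose computation tree contains no defect has the same value as for $s=0$. This gives the first statement. For a message whose tree does contain a defect, we show by induction that $\nu_t<\bar\nu_t$ or $|\mu_t|<\bar\mu_t$, according to its type.

Consider a message from a check. If the tree of some input contains a defect, then that input has magnitude less than $\bar\mu_{t-1}$. For both check rules, this gives $|\nu_t|<\bar\nu_t$. Otherwise, the check itself is a defect, and $\nu_t=-\bar\nu_t$.

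Next, consider a message from a qubit. It equals $\lambda$ plus $d-1$ terms in $[-\bar\nu_t,\bar\nu_t]$, one of which is less than $\bar\nu_t$. Hence,

$$
-\bar\mu_t<\lambda-(d-1)\bar\nu_t\le\mu_t<\bar\mu_t .
$$

The same argument with $d$ terms applies to $\ell_T(j)$. Its computation tree contains exactly the checks within Tanner distance $2T-1$ of $j$. ∎
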